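\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,shuffle}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\title{Free subalgebras of the pre-Lie algebra of a linear endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\par\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\maketitle

ABSTRACT. Foissy attached a Com-Pre-Lie algebra $T(V,f)$ to any endomorphism $f$ of a vector space $V$, and proved that letters $x_d$ freely generate a pre-Lie algebra when the vectors $f^k(x_d)$ are linearly independent. We prove the converse, and we find all the pairs $(V,f)$ for which free subalgebras exist. There is a nonzero free pre-Lie subalgebra if, and only if, $\dim V\geq 2$ and $f$ is not locally nilpotent. There is never a nonzero free Com-Pre-Lie subalgebra. However, $T(V,f)$ satisfies no Com-Pre-Lie identity if, and only if, $\dim V\geq 2$ and $f\neq 0$, and its completion then contains a free Com-Pre-Lie algebra of infinite rank.

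\medskip
AMS CLASSIFICATION. 17D25, 17A50, 16T05, 05C05.

\tableofcontents

\section*{Introduction}

Starting from the group of Fliess operators \cite{Gray,FoissyFliess}, Foissy \cite{Foissy} defined a pre-Lie product on the shuffle algebra $T(V)$, for any linear map $f:V\longrightarrow V$:
$$\emptyset\bullet b=0,\qquad xa\bullet b=x(a\bullet b)+f(x)(a\shuffle b),\qquad x\in V,\ a,b\in T(V).$$
The result is a Com-Pre-Lie Hopf algebra $T(V,f)$. The identity of a line leads to the Fa\`a di Bruno Lie algebra, and a nilpotent Jordan block of size $2$ to Fliess operators.

The freeness theorem of \cite[section 2.5]{Foissy} deals with the generic case: if the vectors $f^k(x_d)$, $k\geq 0$, $d\in\D$, are linearly independent, then the letters $x_d$ freely generate a pre-Lie algebra. This forces $V$ to be infinite-dimensional. It is also observed in \cite[section 2.4]{Foissy} that these letters are not free as Com-Pre-Lie generators. Foissy later showed that the $T(V,f)$ are the only Com-Pre-Lie bialgebra structures on $T(V)$ which are homogeneous for the length, and that free Com-Pre-Lie algebras are free as pre-Lie algebras \cite{FoissyCofree}. To our knowledge, the generic case has remained the only source of free subalgebras of $T(V,f)$.

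We treat here an arbitrary pair $(V,f)$, with the following results.
\begin{enumerate}
\item Letters $x_d$ freely generate a pre-Lie algebra if, and only if, the vectors $f^k(x_d)$ are linearly independent (theorem \ref{letters}). So no letter is free when $V$ is finite-dimensional.
\item $T(V,f)$ contains a nonzero free pre-Lie algebra if, and only if, $\dim V\geq 2$ and $f$ is not locally nilpotent. It then contains one of infinite rank (theorem \ref{prelie}).
\item $T(V,f)$ never contains a nonzero free Com-Pre-Lie algebra (proposition \ref{never}).
\item Each of the following holds if, and only if, $\dim V\geq 2$ and $f\neq 0$: $T(V,f)$ contains a free Lie algebra of rank $2$; it satisfies no Com-Pre-Lie identity; its completion contains a free Com-Pre-Lie algebra of infinite rank (theorem \ref{comprelie}).
\end{enumerate}
For example, the pre-Lie algebra of rooted trees embeds into $T(\K^2,Id)$, and the algebra of Fliess operators generates the variety of all Com-Pre-Lie algebras.

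The relations needed for the first point come from repeated integration by parts. For the independence results, we take Lie brackets of the derivations which erase a first letter. This is a familiar method in Control Theory and for iterated integrals, see for instance \cite{DDMS}. The use of commutators between a fixed number of families of variables in proposition \ref{two} was suggested by the register technique of Ben-Or and Cleve \cite{BC}.

The first section collects the results we quote, and the second one is devoted to letters. In the third one, we show that a plane is enough to produce, as subquotients, algebras $T(W,g)$ where $W$ has arbitrarily many stable summands. This is applied to pre-Lie subalgebras in the fourth section, and to Lie and Com-Pre-Lie subalgebras in the fifth. The last section returns to the two motivating examples.

\medskip
{\bf Notation.} The base field $\K$ is any field of characteristic zero. We put $[n]=\{1,\ldots,n\}$.

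\section{Reminders}

\subsection{Words}

The deconcatenation coproduct of $T(V)$ is written $\Delta(a)=a^{(1)}\otimes a^{(2)}$, its counit is $\varepsilon$, and $T_+(V)=Ker(\varepsilon)$. The algebra $(T(V),\shuffle)$ is a polynomial algebra on the Lyndon words in an ordered basis of $V$ \cite{Reutenauer}; in particular it is a domain. For $\alpha\in V^*$, we define $\partial_\alpha(\emptyset)=0$ and $\partial_\alpha(xa)=\alpha(x)a$. This is a derivation of $(T(V),\shuffle)$.

A Com-Pre-Lie algebra has a commutative associative product and a right pre-Lie product $\bullet$, such that each map $a\mapsto a\bullet b$ is a derivation of the first product. By \cite[theorem 2]{Foissy}, $T(V,f)$ is such an algebra, and
\begin{equation}\label{Edelta}
\Delta(a\bullet b)=a^{(1)}\otimes a^{(2)}\bullet b+a^{(1)}\bullet b^{(1)}\otimes a^{(2)}\shuffle b^{(2)}.
\end{equation}
The construction is functorial in $(V,f)$. Both products are homogeneous for the length, so they extend to the completion $\overline{T}(V,f)=\prod_n V^{\otimes n}$.

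We use the Oudom-Guin operations $a\bullet(b_1\times\ldots\times b_k)$ \cite{OG}. They are pre-Lie polynomials, so they are preserved by morphisms. On trees, they give the sum of all the ways to graft each $b_i$ on a vertex of $a$. For $I\subseteq[k]$, let $b_I^\times$ and $b_I^{\shuffle}$ be the corresponding products of the $b_i$, $i\in I$. Then $\emptyset\bullet b_{[k]}^\times=0$ if $k\geq 1$ and, by \cite[section 1.4]{Foissy} and \cite[section 1.3]{FoissyCofree}:
\begin{align}
xa\bullet b^\times_{[k]}&=\sum_{I\sqcup J=[k]}f^{|I|}(x)\left(b_I^{\shuffle}\shuffle(a\bullet b_J^\times)\right),\label{Eword}\\
x\bullet b^\times_{[k]}&=f^k(x)\,b_{[k]}^{\shuffle},\label{Eletter}\\
(a\shuffle a')\bullet b^\times_{[k]}&=\sum_{I\sqcup J=[k]}(a\bullet b_I^\times)\shuffle(a'\bullet b_J^\times).\label{Eleibniz}
\end{align}

\subsection{Trees and free families}

The free pre-Lie algebra $Prelie(\D)$ has for basis the rooted trees decorated by $\D$ \cite{CL}. The number of vertices of a tree $t$ is $|t|$. If $F$ is a forest, $B_d(F)$ is the tree obtained by grafting $F$ on a new root decorated by $d$. We write $B(F)$ when there is no decoration.

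The free non unitary Com-Pre-Lie algebra $ComPrelie(\D)$ has for basis the partitioned trees decorated by $\D$ \cite{FoissyFliess}. These are nonempty rooted forests whose vertices are partitioned into blocks: the roots form one block, and the vertices of any other block have a common parent. The commutative product merges the blocks of roots. The product $t\bullet t'$ is the sum of the graftings of $t'$ on a vertex of $t$, all blocks being kept.

\begin{defi}
A family $(a_d)_{d\in\D}$ in a pre-Lie algebra $A$ is \emph{pre-Lie free} if the induced morphism $Prelie(\D)\longrightarrow A$ is injective. \emph{Lie free} and \emph{Com-Pre-Lie free} families are defined in the same way. An \emph{identity} of a Com-Pre-Lie algebra $A$ is a nonzero element of $ComPrelie(\mathbb{N})$ killed by every morphism to $A$.
\end{defi}

{\bf Remark.} If the image of a family under a morphism is free, then so is the family. Hence free families can be lifted from subquotients.

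\section{Subalgebras generated by letters}

\subsection{A linear system on forests}

Let $\D$ be a finite nonempty set, and let us fix $e\in\D$. Let $\h$ be the unitary polynomial algebra on the rooted trees decorated by $\D$. Its monomials are the forests. We denote by $\h_k$ the span of the forests with $k$ trees, and by $P_k$ the component of $P\in\h$ in $\h_k$. Let $\gamma_d$ be the derivation of $\h$ which sends $B_d(F)$ to $F$, and $B_{d'}(F)$ to $0$ if $d'\neq d$.

\begin{lemma}\label{system}
Let $(\theta_{d,k})_{d\in\D,\,k\in[K]}$ be a linearly dependent family in a vector space $U$. Then the following map has an infinite-dimensional kernel:
$$\Theta:\left\{\begin{array}{rcl}
\h_1\oplus\ldots\oplus\h_K&\longrightarrow&U\otimes\h\\
P&\longmapsto&\displaystyle\sum_{d,k}\theta_{d,k}\otimes\gamma_d(P_k).
\end{array}\right.$$
\end{lemma}

\begin{proof}
We may assume that $U$ is finite-dimensional, and we use induction on $K$. If there is a nontrivial relation $\sum_d c_d\theta_{d,1}=0$, then $\sum_d c_dB_d(F)\in Ker(\Theta)$ for every forest $F$, and we are done. This covers the case $K=1$.

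Otherwise, let $\overline U=U/Vect(\theta_{d,1}\mid d\in\D)$. The family $(\overline\theta_{d,k+1})_{d\in\D,\,k\in[K-1]}$ is linearly dependent in $\overline U$. Put $m=\dim\overline U+1$. The induction hypothesis gives linearly independent elements $Q^1,\ldots,Q^m$ of $\h_1\oplus\ldots\oplus\h_{K-1}$ such that
\begin{equation}\label{EQ}
\sum_{d,k}\overline\theta_{d,k+1}\otimes\gamma_d(Q^j_k)=0\qquad\mbox{for all }j\in[m].
\end{equation}
Now $\overline U\otimes\h$ is a free module of rank $m-1$ over the domain $\h$. So there are $G_1,\ldots,G_m\in\h$, not all zero, such that
\begin{equation}\label{EG}
\sum_{j}\Big(\sum_k\overline\theta_{e,k+1}\otimes Q_k^j\Big)G_j=0.
\end{equation}
Let $M$ be any integer larger than the sizes of the trees occurring in the $Q^j$. We multiply all the $G_j$ by the same forest with $M$ vertices, which preserves (\ref{EG}), and we put
$$P'=\sum_j Q^jB_e(G_j)\in\h_2\oplus\ldots\oplus\h_K.$$
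No tree of $B_e(G_j)$ occurs in $Q^1,\ldots,Q^m$, and these are linearly independent, so $P'\neq 0$. As $P'_{k+1}=\sum_jQ^j_kB_e(G_j)$, the image of $\Theta(P')$ in $\overline U\otimes\h$ is
$$\sum_j\Big(\sum_{d,k}\overline\theta_{d,k+1}\otimes\gamma_d(Q^j_k)\Big)B_e(G_j)+\sum_j\Big(\sum_k\overline\theta_{e,k+1}\otimes Q_k^j\Big)G_j.$$
It vanishes by (\ref{EQ}) and (\ref{EG}). Hence $\Theta(P')=\sum_d\theta_{d,1}\otimes H_d$ for some $H_d\in\h$, and
$$P=P'-\sum_dB_d(H_d)\in Ker(\Theta).$$
The correction belongs to $\h_1$, so it cancels no term of $P'$. Thus $P$ involves a forest with more than $M$ vertices. As $M$ is arbitrarily large, $Ker(\Theta)$ is infinite-dimensional.
\end{proof}

{\bf Example.} With one decoration, $K=2$ and $\theta_1=\theta_2\neq 0$, the proof gives
$$P=B(F)B(G)-B(FB(G))-B(B(F)G),$$
which is the rule of integration by parts.

\subsection{The freeness criterion}

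\begin{theo}\label{letters}
A family $(x_d)_{d\in\D}$ of elements of $V$ is pre-Lie free in $T(V,f)$ if, and only if, the family $(f^k(x_d))_{k\geq 0,\,d\in\D}$ is linearly independent.
\end{theo}

\begin{proof}
$\Longleftarrow$. This is Foissy's theorem \cite[section 2.5]{Foissy}.

$\Longrightarrow$. Let us assume that there is a nontrivial relation
\begin{equation}\label{Erel}
\sum_{d\in\D}\sum_{k=1}^Kc_{d,k}f^{K-k}(x_d)=0.
\end{equation}
Passing to a subfamily, we may take $\D$ finite. We extend the pre-Lie morphism defined by the $x_d$ to an algebra morphism $\phi:\h\longrightarrow(T(V),\shuffle)$. By (\ref{Eletter}),
\begin{equation}\label{Ephi}
\phi(B_d(Q))=f^k(x_d)\phi(Q)\qquad\mbox{for all }Q\in\h_k.
\end{equation}
We have to prove that $\phi$ is not injective on $\h_1=Prelie(\D)$.

\medskip
{\it First step.} Let $U$ be the quotient of $\K^{\D\times[K]}$ by the line spanned by $(c_{d,k})$, and let $(\theta_{d,k})$ be the image of the canonical basis. Lemma \ref{system} gives a nonzero $P\in\h_1\oplus\ldots\oplus\h_K$ with $\Theta(P)=0$. This means that there is $H\in\h$ such that
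$$\gamma_d(P_k)=c_{d,k}H\qquad\mbox{for all }d,k.$$

{\it Second step.} For $r\geq K$, let $\iota_r$ be the algebra endomorphism of $\h$ which grafts $r$ new leaves, decorated by $e$, on every vertex of a forest. Put $\phi_r=\phi\circ\iota_r$ and $z=x_e^{\shuffle r}$. If $F$ is a forest with $l$ trees, then (\ref{Ephi}) gives
$$\phi_r(B_d(F))=f^{r+l}(x_d)(z\shuffle\phi_r(F)).$$
If we delete a root with $l$ children in a forest of $k$ trees, there remain $j=k-1+l$ trees. Expanding a shuffle product according to its first letter, we therefore get, for $k\in[K]$:
$$\phi_r(P_k)=\sum_{d}\sum_{j\geq 0}f^{r+j+1-k}(x_d)\Big(z\shuffle\phi_r\big(\gamma_d(P_k)_j\big)\Big).$$
By the first step and (\ref{Erel}):
$$\phi_r(P)=\sum_{j\geq 0}f^{r+j+1-K}\Big(\sum_{d,k}c_{d,k}f^{K-k}(x_d)\Big)\big(z\shuffle\phi_r(H_j)\big)=0.$$

{\it Last step.} A tree $t$ is recovered from $\iota_r(t)$ by deleting the leaves, so $\iota_r(P)\neq 0$. Moreover, exactly $r$ children of the root of $\iota_r(t)$ are leaves. So $\iota_K(P)$ and $\iota_{K+1}(P)$ are two nonzero polynomials in disjoint sets of trees, both killed by $\phi$. Let $t_1,\ldots,t_n$ be all the trees which they involve. The field generated by $\phi(t_1),\ldots,\phi(t_n)$ has transcendence degree at most $n-2$ over $\K$.

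Suppose that $\phi$ is injective on $\h_1$. If $Q\in\h_k$ and $\phi(Q)=0$, then $\phi(B_e(Q))=0$ by (\ref{Ephi}), so $Q=0$. Thus the $\phi(t_i)$ satisfy no homogeneous polynomial relation, and the $n-1$ quotients $\phi(t_i)/\phi(t_1)$, $i\geq 2$, are algebraically independent. This is a contradiction.
\end{proof}

{\bf Remark.} The number of rooted trees with $n$ vertices is less than $4^n$. So for one letter and $\dim V\geq 4$, these relations cannot be found by comparing with the dimension of $V^{\otimes n}$.

\section{Subquotients of $T(V,f)$}

\subsection{Cutting words into factors of equal length}

For $N\geq 1$, let $L_N$ be the quotient of $V^{\otimes N}$ by the span of the shuffle products of two nonempty words, and let $p:V^{\otimes N}\longrightarrow L_N$ be the projection. The map
$$x_1\ldots x_N\longmapsto x_1\ldots x_N\bullet\emptyset=\sum_ix_1\ldots f(x_i)\ldots x_N$$
is the restriction of a derivation, so it induces an endomorphism $f_N$ of $L_N$.

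\begin{prop}\label{cut}
The maps $p^{\otimes j}$ define a surjective Com-Pre-Lie algebra morphism
$$\pi:\bigoplus_{j\geq 0}V^{\otimes Nj}\longrightarrow T(L_N,f_N).$$
\end{prop}

\begin{proof}
Surjectivity is clear. We extend $p$ and $\pi$ to $T(V)$ by $0$ on the other lengths. Then $\pi(c)=p(c^{(1)})\pi(c^{(2)})$ for $c\in T_+(V)$, and $p(a\shuffle b)=p(a)\varepsilon(b)+\varepsilon(a)p(b)$. So, for any nonempty words $a,b$:
$$\pi(a\shuffle b)=p(a^{(1)})\pi(a^{(2)}\shuffle b)+p(b^{(1)})\pi(a\shuffle b^{(2)}).$$
This is the recursion which defines the shuffle product. By induction on the total length, $\pi(a\shuffle b)=\pi(a)\shuffle\pi(b)$ on the whole of $T(V)$.

Let now $a,b$ be words whose lengths are multiples of $N$. We show that $\pi(a\bullet b)=\pi(a)\bullet\pi(b)$ by induction on the length of $a$. Both sides vanish if $a=\emptyset$. Otherwise, write $a=ua'$ with $u$ of length $N$. By (\ref{Edelta}):
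$$\pi(a\bullet b)=p(u)\pi(a'\bullet b)+p(a^{(1)}\bullet b^{(1)})\big(\pi(a^{(2)})\shuffle\pi(b^{(2)})\big).$$
In a nonzero term of the last sum, the lengths of $a^{(2)}$ and $b^{(2)}$ are multiples of $N$. So are those of $a^{(1)}$ and $b^{(1)}$, which add up to $N$. As $a^{(1)}\neq\emptyset$, we get $a^{(1)}=u$ and $b^{(1)}=\emptyset$. Hence
$$\pi(a\bullet b)=p(u)\big(\pi(a')\bullet\pi(b)\big)+f_N(p(u))\big(\pi(a')\shuffle\pi(b)\big)=\pi(a)\bullet\pi(b),$$
as required.
\end{proof}

\subsection{Subquotients with many summands}

\begin{cor}\label{many}
Let us assume that $\dim V\geq 2$ and $f\neq 0$. Let $1\leq c<N/2$ be coprime to $N$, and put $r=\frac1N\binom Nc$. There exist a graded Com-Pre-Lie subalgebra $A\subseteq\bigoplus_jV^{\otimes Nj}$ and a surjective morphism
$$A\longrightarrow T(W_1\oplus\ldots\oplus W_r,\ g_1\oplus\ldots\oplus g_r),$$
which divides lengths by $N$, where each $W_i$ is finite-dimensional and each $g_i$ is nonzero. If $f$ is locally nilpotent, all the $g_i$ are nilpotent. Otherwise, none of them is.
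\end{cor}

\begin{proof}
We first reduce to finite dimension, using functoriality. If some $x\in V$ generates a $\K[f]$-module isomorphic to $\K[X]$, we replace $V$ by its subquotient $\K[X]/(X-1)^2$. If not, $V$ is the union of its finite-dimensional stable subspaces. We replace it by one of them, of dimension $\geq 2$, on which $f$ is nonzero, and is not nilpotent if $f$ is not locally nilpotent.

Now $L_N$ is a polynomial representation of $GL(V)$, hence a direct sum of Schur modules $S_\nu(V)$, and $f_N$ is the action of $f\in\mathfrak{gl}(V)$. The weight $(N-c,c,0,\ldots,0)$ has multiplicity $1$ in $S_{(N-b,b)}(V)$ for $0\leq b\leq c$, and $0$ in the other Schur modules \cite{FH}. Its multiplicity in $L_N$ is the number of Lyndon words of content $(N-c,c)$, which is $r$. So $L_N$ contains a direct sum $W_1\oplus\ldots\oplus W_r$ of modules of the form $S_{(a,b)}(V)$, with $a>b\geq 0$.

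If $f$ is not nilpotent, let $\lambda_1\neq 0$ and $\lambda_2$ be the first two entries of a list of its eigenvalues, with multiplicities, over an algebraic closure. Then $a\lambda_1+b\lambda_2$ and $b\lambda_1+a\lambda_2$ are eigenvalues of its action on $S_{(a,b)}(V)$, and they are not both zero. If $f$ is nilpotent, it acts nilpotently, and it is a nonzero element of the simple Lie algebra $\mathfrak{sl}(V)$. The latter acts nontrivially on $S_{(a,b)}(V)$ as $a\neq b$, hence faithfully.

We conclude with proposition \ref{cut}, taking for $A$ the preimage of $T(W_1\oplus\ldots\oplus W_r)$.
\end{proof}

{\bf Examples.} For $N\geq 5$ odd and $c=2$, $r=(N-1)/2$. For $N=7$ and $c=3$, $r=5$.

\section{Free pre-Lie subalgebras}

\subsection{A free element of length two}

\begin{prop}\label{two}
Let $V=V_1\oplus V_2\oplus W_1\oplus W_2$ be a decomposition into subspaces stable under $f$. For $i=1,2$, let $x_i\in V_i$ be nonzero, and let $y_i\in W_i$ be such that $f^k(y_i)\neq 0$ for all $k\geq 0$. Then $w=x_1y_1+x_2y_2$ is pre-Lie free.
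\end{prop}

\begin{proof}
Let $a_t$ be the image of a rooted tree $t$ under the morphism defined by $w$. For $t=B(t_1\ldots t_l)$ and $I\subseteq[l]$, we denote by $t\setminus I$ the tree obtained by removing the branches $t_h$, $h\in I$. We put $c^i_t=f^l(y_i)(a_{t_1}\shuffle\ldots\shuffle a_{t_l})$. As $a_t=w\bullet(a_{t_1}\times\ldots\times a_{t_l})$, formulas (\ref{Eword}) and (\ref{Eletter}) give
\begin{equation}\label{Ea}
a_t=\sum_{i=1}^2\sum_{I\subseteq[l]}f^{|I|}(x_i)\left(a_I^{\shuffle}\shuffle c^i_{t\setminus I}\right),
\end{equation}
where $a_I^{\shuffle}$ is the shuffle product of the $a_{t_h}$, $h\in I$.

\medskip
{\it First step.} Let $R$ be the polynomial algebra on variables $A_t,C^1_t,C^2_t$, to which we give the weight $|t|$. Let $\rho:R\longrightarrow(T(V),\shuffle)$ be the algebra morphism sending them to $a_t,c^1_t,c^2_t$. We choose linear forms $\alpha_i$ on $V_i$ and $\beta_{j,k}$ on $W_j$ with $\alpha_i(x_i)=1$ and $\beta_{j,k}(f^k(y_j))=1$, and we extend them by $0$ on the other three summands. We define derivations $X_i$ and $Y_{j,k}$ of $R$ by
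$$X_i(A_t)=\sum_{I\subseteq[l]}\alpha_i(f^{|I|}(x_i))\,C^i_{t\setminus I}\prod_{h\in I}A_{t_h},\qquad
Y_{j,k}(C^j_t)=\beta_{j,k}(f^l(y_j))\,A_{t_1}\ldots A_{t_l},$$
all the other variables being sent to $0$. By (\ref{Ea}), $\rho\circ X_i=\partial_{\alpha_i}\circ\rho$ and $\rho\circ Y_{j,k}=\partial_{\beta_{j,k}}\circ\rho$. So these derivations preserve $Ker(\rho)$.

Let $\overline R$ be the quotient of $R$ by the ideal generated by the $A_t$. It is the polynomial algebra on the $C^1_t,C^2_t$. Let $J$ be the image of $Ker(\rho)$ in $\overline R$. As $\rho$ sends the variables into $T_+(V)$, the elements of $J$ have no constant term.

\medskip
{\it Second step.} Let $\{i,j\}=\{1,2\}$ and $Z_{j,k}=ad(X_i)^k(Y_{j,k})$. The subalgebra generated by the $A_s$ and the $C^i_s$ is stable under $X_i$ and killed by $Y_{j,k}$, so it is killed by $Z_{j,k}$. Hence $Z_{j,k}$ induces a derivation $\overline Z_{j,k}$ of $\overline R$, which preserves $J$ and kills the $C^i_s$. As $X_i(C^j_s)=0$, we have, for $s=B(s_1\ldots s_l)$:
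$$Z_{j,k}(C^j_s)=\beta_{j,k}(f^l(y_j))\,X_i^k(A_{s_1}\ldots A_{s_l}).$$
The derivation $X_i$ preserves the weight and raises the degree in the variables $C^i$ by one, and the class of $X_i(A_u)$ in $\overline R$ is $C^i_u$. A term of the Leibniz expansion can survive in $\overline R$ only if each factor $A_{s_h}$ is differentiated. Consequently:
\begin{itemize}
\item $\overline Z_{j,k}(C^j_s)$ is a polynomial in the $C^i$, homogeneous of degree $k$ and of weight $|s|-1$.
\item It is $0$ if $l>k$, and it is $k!\,C^i_{s_1}\ldots C^i_{s_k}$ if $l=k$.
\end{itemize}

{\it Third step.} Let $\mathfrak{l}$ be the Lie algebra generated by the $\overline Z_{j,k}$. We show that $\partial/\partial C^j_t\in\mathfrak{l}$ for $j=1,2$ and all $t=B(t_1\ldots t_k)$, by induction on $(|t|,k)$ for the lexicographic order. By the induction hypothesis, which is not needed if $k=0$, $\mathfrak{l}$ contains
$$\left[\frac{\partial}{\partial C^i_{t_1}},\ldots\left[\frac{\partial}{\partial C^i_{t_k}},\overline Z_{j,k}\right]\ldots\right]
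=\sum_s\frac{\partial^k\,\overline Z_{j,k}(C^j_s)}{\partial C^i_{t_1}\ldots\partial C^i_{t_k}}\ \frac{\partial}{\partial C^j_s}.$$
By the second step, the coefficients are scalars, and that of $s=t$ is not zero. Any other $s$ with a nonzero coefficient has $|t|$ vertices, and its root has fewer than $k$ children. So $\partial/\partial C^j_t\in\mathfrak{l}$.

\medskip
{\it Last step.} If $\sum\mu_ta_t=0$, then $X_1(\sum\mu_tA_t)\in Ker(\rho)$, so $\sum\mu_tC^1_t\in J$. As $J$ is stable under $\mathfrak{l}$, it contains each constant $\mu_t$. Hence all the $\mu_t$ are zero.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{small}
If $f=0$ or $\dim V\leq 1$, then for all $b_1,\ldots,b_5\in T(V,f)$:
$$\sum_{\sigma\in\mathfrak{S}_4}sgn(\sigma)[b_{\sigma(1)},[b_{\sigma(2)},[b_{\sigma(3)},[b_{\sigma(4)},b_5]]]]=0.$$
\end{lemma}

\begin{proof}
If $f=0$, then $\bullet=0$. Otherwise $V=\K x$, $f(x)=\lambda x$ with $\lambda\neq 0$, and $(T(V),\shuffle)=\K[x]$. By the pre-Lie axiom, sending $b$ to the derivation $a\mapsto-a\bullet b$ is a Lie algebra morphism. It is injective, as $x\bullet b=\lambda xb$. The formula is now the classical standard identity of vector fields on a line: each term contains four derivatives, whereas a nonzero alternating differential polynomial in four functions needs at least $0+1+2+3$.
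\end{proof}

{\bf Remark.} This Lie polynomial is nonzero in the free associative algebra. An associative algebra is pre-Lie, and is Com-Pre-Lie for the zero commutative product. So the polynomial is also nonzero in the free Lie, pre-Lie and Com-Pre-Lie algebras.

\begin{theo}\label{prelie}
The following conditions are equivalent:
\begin{enumerate}
\item $\dim V\geq 2$ and $f$ is not locally nilpotent.
\item $V^{\otimes 14}$ contains a pre-Lie free element of $T(V,f)$.
\item $T(V,f)$ contains a nonzero free pre-Lie algebra.
\item $T(V,f)$ contains a free pre-Lie algebra of infinite rank.
\end{enumerate}
\end{theo}

\begin{proof}
$1\Longrightarrow 2$. We apply corollary \ref{many} with $N=7$ and $c=3$. Each $W_i$ contains a vector killed by no power of $g_i$. Proposition \ref{two}, applied to four of these summands, gives a free element of length $2$. It lifts to $V^{\otimes 14}$.

$2\Longrightarrow 3$ is clear.

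$3\Longrightarrow 4$. In characteristic zero, every subalgebra of a free pre-Lie algebra is free, by a theorem of Dotsenko and Umirbaev \cite{DU}. We apply it to the span $\g$ of the undecorated trees with at least two vertices. No corolla occurs in a product of two such trees. So $\g/(\g\bullet\g)$ is infinite-dimensional, and $\g$ has infinite rank.

$4\Longrightarrow 1$. By lemma \ref{small}, $\dim V\geq 2$. If $f$ is locally nilpotent, (\ref{Eword}) and an induction on the length show that for any $a,b$, $a\bullet b^{\times k}=0$ for large $k$. Taking $a=b$, we see that no element is pre-Lie free.
\end{proof}

\section{Free Com-Pre-Lie and Lie subalgebras}

\subsection{An obstruction}

\begin{prop}\label{never}
No element of $T(V,f)$ is Com-Pre-Lie free.
\end{prop}

\begin{proof}
Let $w$ be a linear combination of words of length $\leq n$, and put $k=n+1$. Consider the elements
$$w\bullet(w^{\shuffle e_1}\times\ldots\times w^{\shuffle e_k}),\qquad 1\leq e_1\leq\ldots\leq e_k\leq M.$$
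They are the images of $\binom{M+n}{n+1}$ distinct partitioned trees, each made of a root carrying blocks of sizes $e_1,\ldots,e_k$. By (\ref{Eword}), they belong to the span of the elements
$$f^{j_1}(x_1)\Big(w^{\shuffle m_1}\shuffle f^{j_2}(x_2)\big(w^{\shuffle m_2}\shuffle\ldots f^{j_i}(x_i)w^{\shuffle m_i}\big)\Big),$$
where $x_1\ldots x_i$ is one of the words of $w$, the $j$'s are at most $k$, and the $m$'s are at most $kM$. This span has dimension $O(M^n)$, so there is a linear relation when $M$ is large.
\end{proof}

\subsection{Separating partitioned trees}

\begin{lemma}\label{labelled}
Let $S$ be a set with $n$ elements. Assume that $V$ is a direct sum of stable subspaces $V_q$, $q\in S\times\{0,\ldots,n\}$, and let $x_q\in V_q$ with $f(x_q)\neq 0$. Let $\psi:ComPrelie(S)\longrightarrow T(V,f)$ be the morphism sending $v\in S$ to $a_v=x_{v,0}\shuffle\ldots\shuffle x_{v,n}$. Then the images of the partitioned trees with pairwise distinct decorations are linearly independent.
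\end{lemma}

\begin{proof}
Both products are homogeneous for the multigrading by the number of letters in each $V_q$. So it is enough to consider partitioned trees on a fixed set of vertices $S'\subseteq S$.

\medskip
{\it First step.} If $F$ is a forest decorated by elements of $V$, let $\langle F\rangle$ be the sum of the words read along its linear extensions, parents coming before children. Then $\langle FG\rangle=\langle F\rangle\shuffle\langle G\rangle$ and $\langle B_x(F)\rangle=x\langle F\rangle$, as in \cite[section 2.4]{Foissy}.

A \emph{placement} of $t$ is a map $\sigma$ from its non-root blocks to $\{0,\ldots,n\}$. It defines a forest $F(t,\sigma)$ on $S'\times\{0,\ldots,n\}$: if $u$ belongs to a block $b$ with parent $v$, all the $(u,i)$ are children of $(v,\sigma(b))$. The vertex $(v,j)$ is decorated by $f^k(x_{v,j})$, where $k$ is the number of blocks $b$ with parent $v$ and $\sigma(b)=j$. By (\ref{Eletter}), (\ref{Eleibniz}) and induction on $|t|$:
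$$\psi(t)=\sum_\sigma\langle F(t,\sigma)\rangle.$$

{\it Second step.} We attach a linear form $\Lambda_t$ to each $t$. Fix an injective placement $\sigma$ of $t$ with values in $[n]$. In $F(t,\sigma)$, the vertex $q$ is decorated by $x_q$ or by $f(x_q)$. Choose $\alpha_q\in V^*$, equal to $1$ on this decoration and to $0$ on the summands other than $V_q$, and write $\partial_q=\partial_{\alpha_q}$. We cut $S'\times\{0,\ldots,n\}$ into \emph{clusters} $C_1,\ldots,C_p$, listed in this order:
\begin{itemize}
\item the singletons $\{(u,0)\}$, where $u$ is a root of $t$;
\item the sets $C(b)=\{(v,\sigma(b))\}\cup(b\times\{0\})$, where $b$ is a block with parent $v$, by increasing depth of $b$;
\item the remaining singletons.
\end{itemize}
For a cluster $C=\{q_0,\ldots,q_s\}$, with $q_0=(v,\sigma(b))$ if $C=C(b)$, let $D_C$ be the derivation $[\partial_{q_s},\ldots[\partial_{q_1},\partial_{q_0}]\ldots]$. We put $\Lambda_t=\varepsilon\circ D_{C_p}\circ\ldots\circ D_{C_1}$.

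Let $F$ be a forest on a subset of $S'\times\{0,\ldots,n\}$ containing $C$, each vertex $q$ being decorated in $V_q$. On $\langle F\rangle$, $\partial_q$ gives $0$ if $q$ is not a root. If $q$ is a root, $\partial_q$ deletes it and multiplies by the value of $\alpha_q$ on its decoration. So $D_C\langle F\rangle=0$ unless $C$ contains the parents of its elements, in which case
$$D_C\langle F\rangle=\varepsilon\big(D_C\langle F_{\mid C}\rangle\big)\,\langle F\setminus C\rangle.$$
As $D_C$ is a derivation, this scalar vanishes if $F_{\mid C}$ is not connected. In $F(t,\sigma)$, each cluster is a corolla with root $q_0$, and the parent of $q_0$, if any, lies in an earlier cluster. Only the term $\partial_{q_s}\circ\ldots\circ\partial_{q_0}$ of $D_C$ contributes, and $\Lambda_t\langle F(t,\sigma)\rangle=1$.

\medskip
{\it Last step.} Assume that $\Lambda_t\langle F'\rangle\neq 0$, with $F'=F(t',\sigma')$. Then, in $F'$, each cluster is connected, and the parent of any vertex lies in the same cluster or in an earlier one.

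Let $b$ be a block of $t$ with parent $v$. The vertex $(v,0)$ lies in a cluster earlier than $C(b)$. In $F'$, the vertices $(v,0)$ and $(v,\sigma(b))$ are both roots or have the same parent. So $(v,\sigma(b))$ has no parent in $C(b)$, and it is the root of the tree $F'_{\mid C(b)}$. Hence every $u\in b$ is a strict descendant of $v$ in $t'$. It follows that every vertex is at least as deep in $t'$ as in $t$.

Suppose that the sums of the depths are equal. Then $t$ and $t'$ have the same underlying forest. For $u\in b$, the parent of $(u,0)$ in $F'$ has the form $(v,j)$ and belongs to $C(b)$. So $\sigma'$ takes the value $\sigma(b)$ on the block of $u$ in $t'$. As $\sigma$ is injective, each block of $t'$ is included in a block of $t$. If moreover the numbers of blocks are equal, then $t'=t$ and $\sigma'=\sigma$.

Let us order the partitioned trees by the sum of the depths, then by the number of blocks. We have shown that the matrix $(\Lambda_t(\psi(t')))_{t,t'}$ is triangular, with $1$'s on the diagonal.
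\end{proof}

\begin{lemma}\label{finite}
Assume that $\dim V\geq 2$ and $f\neq 0$. Let $E_m$ be the span of the partitioned trees decorated by $[m]$ with at most $m$ vertices. For any $m$ and $\ell$, there are $b_1,\ldots,b_m\in\bigoplus_{n\geq\ell}V^{\otimes n}$ such that the evaluation at $(b_1,\ldots,b_m)$ is injective on $E_m$.
\end{lemma}

\begin{proof}
We first work in the situation of lemma \ref{labelled}, with $S=[m]\times[m]$, and we send the generator $d$ to $\sum_ia_{(d,i)}$. The image of a partitioned tree $t$ is the sum of the $\psi(\tilde t)$, over all the liftings $\tilde t$ of its decoration to $S$. The projection on the multidegrees with all entries $\leq 1$ keeps exactly the injective liftings. If $|t|\leq m$ there is at least one, and each of them determines $t$. By lemma \ref{labelled}, the evaluation is injective on $E_m$.

In general, we apply corollary \ref{many} with $c=2$ and $N\geq\ell$ odd and large enough, and we lift these elements to $A\cap T_+(V)$.
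\end{proof}

\subsection{Identities and completion}

\begin{theo}\label{comprelie}
The following conditions are equivalent:
\begin{enumerate}
\item $\dim V\geq 2$ and $f\neq 0$.
\item $T(V,f)$ contains a free Lie algebra of rank $2$.
\item $T(V,f)$ satisfies no Com-Pre-Lie identity.
\item $\overline T(V,f)$ contains a free Com-Pre-Lie algebra of infinite rank.
\end{enumerate}
\end{theo}

\begin{proof}
$2\Longrightarrow 1$ and $3\Longrightarrow 1$ follow from lemma \ref{small}, since a free Lie algebra of rank $2$ contains one of infinite rank \cite{Reutenauer}.

$4\Longrightarrow 3$. By continuity, an identity of $T(V,f)$ is an identity of its completion.

\medskip
$1\Longrightarrow 4$. We construct finitely supported sequences $a^m=(a^m_1,a^m_2,\ldots)$ in $T(V)$ and integers $\ell_0<\ell_1<\ldots$, such that:
\begin{itemize}
\item the evaluation at $a^m$ is injective on $E_m$, and sends it to words of length $<\ell_m$;
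\item $a^{m+1}-a^m$ only involves words of length $\geq\ell_m$.
\end{itemize}
We start from $a^0=0$ and $\ell_0=1$. Given $a^m$ and $\ell_m$, let $b$ be provided by lemma \ref{finite} for $m+1$ and $\ell_m$, completed by zeros. Let $t$ run over the finite basis of $E_{m+1}$. The vectors $t(b+sa^m)$ are polynomial in $s\in\K$ and linearly independent for $s=0$. So they are independent for some $s\neq 0$. We put $a^{m+1}=a^m+s^{-1}b$. The vectors $t(a^{m+1})=s^{-|t|}t(b+sa^m)$ are then independent, and we choose $\ell_{m+1}$ large enough.

The sequences $a^m$ converge to a sequence $a$ in $\overline T(V,f)$. The evaluations at $a$ and at $a^m$ agree in length $<\ell_m$. So the evaluation at $a$ is injective on every $E_m$, and $a$ is Com-Pre-Lie free.

\medskip
$1\Longrightarrow 2$. A pre-Lie free family is Lie free, as one sees by mapping to the free associative algebra. By theorem \ref{prelie}, we may thus assume that $f$ is locally nilpotent. We apply corollary \ref{many} with $N=5$ and $c=2$. For $i=1,2$, there is $z_i\in W_i$ such that $y_i=g_i(z_i)\neq 0$ and $g_i(y_i)=0$. The four vectors $y_1,y_2,z_1,z_2$ are linearly independent, and for any $u$:
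$$y_{i_1}\ldots y_{i_{n-1}}z_{i_n}\bullet u=y_{i_1}\ldots y_{i_n}u.$$
So the words $y_{i_1}\ldots y_{i_{n-1}}z_{i_n}$ multiply under $\bullet$ by concatenation of their indices. They span a free non unitary associative algebra on $z_1,z_2$. Hence $(z_1,z_2)$ is Lie free, and it lifts to a Lie free pair in $V^{\otimes 5}$.
\end{proof}

\section{Examples}

\subsection{Diagonalizable endomorphisms}

Let $f$ be diagonalizable and nonzero. By theorem \ref{letters}, no element of $V$ is pre-Lie free, whatever the eigenvalues. If $\dim V=1$, we are in the Fa\`a di Bruno case, and lemma \ref{small} gives an identity of degree $5$. If $\dim V\geq 2$, theorem \ref{prelie} shows that every pre-Lie algebra of countable dimension is a subquotient of $T(V,f)$.

If $\dim V\geq 4$ and $f$ has rank at least $2$, proposition \ref{two} applies to four eigenvectors. The least length of a homogeneous free element is then exactly $2$. In the remaining cases with $\dim V\geq 2$, we only know that it lies between $2$ and $14$.

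\subsection{Fliess operators}

Let $V=Vect(x_0,x_1)$, with $f(x_1)=x_0$ and $f(x_0)=0$. By theorems \ref{prelie} and \ref{comprelie}, $T(V,f)$ has no nonzero free pre-Lie subalgebra, and yet it satisfies no identity. The group of Fliess operators in dimension one is $\overline T(V,f)$, with the product $u\diamond v=u\,\tilde\diamond\,v+v$. Here $\tilde\diamond$ is linear and continuous in $u$, and \cite[section 3.2]{Foissy}:
$$\emptyset\,\tilde\diamond\,v=\emptyset,\qquad xu\,\tilde\diamond\,v=x(u\,\tilde\diamond\,v)+f(x)\big((u\,\tilde\diamond\,v)\shuffle v\big).$$

\begin{cor}
This group contains a free group of rank $2$, generated by two elements of $V^{\otimes 5}$.
\end{cor}

\begin{proof}
As $f^2=0$, formula (\ref{Eword}) shows that $\sum_k\frac1{k!}u\bullet v^{\times k}$ satisfies the recursion above, so it is equal to $u\,\tilde\diamond\,v$. By the end of the proof of theorem \ref{comprelie}, there are $u_1,u_2\in V^{\otimes 5}$ generating a graded pre-Lie algebra $\g$, with a morphism $\chi$ to the free associative algebra such that $\chi(u_i)=z_i$. It extends to the completions.

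The completion of $\g$ is a subgroup: it is stable under $\diamond$, and the inverse of $u$ is the fixed point of the contraction $v\mapsto-u\,\tilde\diamond\,v$. In an associative algebra, $u\bullet v^{\times k}=0$ for $k\geq 2$. Hence $1+\chi(u\diamond v)=(1+\chi(u))(1+\chi(v))$. By Magnus's theorem \cite{Magnus}, $1+z_1$ and $1+z_2$ freely generate a subgroup of the units of $\K\langle\langle z_1,z_2\rangle\rangle$. So $u_1$ and $u_2$ freely generate a subgroup too.
\end{proof}

\end{document}
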